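\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\DeclareMathOperator{\osc}{osc}

\title{Minimax estimation of Wasserstein barycenters\\ without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating the Wasserstein barycenter of smooth densities that are bounded above and below. Li, Zhu and Chen attained the density estimation rate in $W_2$ by assuming that the unknown transport potentials are strongly convex. We show that in $W_1$ this assumption can be dropped, and we find the exact minimax rate for every dimension and smoothness. In $W_2$ it cannot be dropped. Three smooth positive densities on a square can have a barycenter with disconnected support. With six marginals, every estimator misses the density estimation rate by a power of the sample size, for every smoothness and every dimension $d\ge2$. In the plane we determine the minimax squared $W_2$ risk up to a factor $\sqrt{\log n}$.
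\end{abstract}

\section{Introduction}

The barycenter of Agueh and Carlier \cite{AC} is the standard way to average probability distributions through optimal transport. For probability measures $\bm\mu=(\mu_1,\dots,\mu_m)$ on $\Omega=[0,1]^d$ and positive weights $\omega_j$ with sum one, it is a minimizer $\bar\mu$ of
\[
V_{\bm\mu}(\nu)=\sum_{j=1}^m\frac{\omega_j}{2}W_2^2(\nu,\mu_j).
\]
We write $\sE$ for the minimum value. The statistical problem is to recover $\bar\mu$ from $n$ independent observations of each marginal.

Li, Zhu and Chen \cite{LZC} showed that smoothness helps. They assume that the densities lie between two positive constants, that they belong to a Sobolev ball of order $s$, and that the potentials transporting $\bar\mu$ to the marginals are strongly convex. They then bound the squared $W_2$ risk of a smoothed barycenter by $r_n$, where $r_n=\rho_n$ for $d\ne2$, $r_n=\rho_n\log n$ for $d=2$, and
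\[
\rho_n=\begin{cases}n^{-\frac{2+2s}{d+2s}},&d\ge3,\\ n^{-1}\log n,&d=2,\\ n^{-1},&d=1.\end{cases}
\]
The first two hypotheses concern the distributions that generate the data. The third, a curvature assumption, concerns the unknown solution of the barycenter problem. This paper asks what can be achieved without it.

\subsection{Contributions}

\emph{The curvature assumption is superfluous in $W_1$.} Under the first two hypotheses alone, we construct an estimator $\tilde\nu$ with
\[
\E W_1^2(\tilde\nu,\bar\mu)\lesssim\rho_n,\qquad \E W_2^2(\tilde\nu,\bar\mu)\lesssim\rho_n^{1/2}.
\]
The constants do not depend on $m$ or on the weights. The first bound is minimax optimal for all $d$ and $s$, including the logarithm. If the curvature assumption does hold, the same estimator has the optimal squared $W_2$ risk $\rho_n$. The main tool is an entropy bound: differences of arbitrary convex potentials, normalized by their duality gap, obey the same $L^2$ entropy estimate as the unit ball of $H^1$.

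\emph{The curvature assumption cannot be dropped in $W_2$.} We construct three positive $C^\infty$ densities whose barycenter has disconnected support. We deduce that the minimax squared $W_2$ risk is at least of order $n^{-1/2}$ whenever $d\ge2$ and $m\ge3$. For $d\ge5$ and $m\ge6$ we prove a larger lower bound. Together these rule out the rate $r_n$ for every $d\ge2$ and $s>0$. The exact $W_2$ exponent for $d\ge3$ remains open; see Remark~\ref{rem:gap}.

We also estimate $\sE$ with squared risk $\rho_n^2+n^{-1}$, compared with $r_n$ in \cite{LZC}, and we treat the two-layer sampling model with no assumption on the potentials.

\subsection{Related work}

Without curvature, rates have been derived from deterministic stability estimates. The exponent $1/6$ of Carlier, Delalande and M\'erigot \cite{CDM} gives squared $W_2$ risk $r_n^{1/6}$, as noted in \cite{LZC}. Han and Zhu \cite{HZ} extended M\'erigot's sharp exponent $1/4$ for Brenier maps \cite{Mer} to the multi-marginal problem. Two applications of their theorem give $r_n^{1/4}$, the best earlier rate that we know in this setting. For two-marginal maps the sharp exponent with respect to $W_2$ is $1/3$ \cite{OAI}; a barycenter analogue would give $r_n^{1/3}$. The rate $r_n^{1/2}$ appears in \cite{LZC} under strong convexity of at least one potential. Santambrogio and Wang \cite{SW} showed that barycenters need not preserve convexity of the support.

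For a single density, Niles-Weed and Berthet \cite{NWB} found the minimax Wasserstein rates, up to a logarithm when $d=2$. For $m$ randomly drawn marginals, Le Gouic, Paris, Rigollet and Stromme \cite{LPRS} proved squared $W_2$ risk $m^{-1}$ under a two-sided curvature condition, and \cite{CDM} proved $\E W_2\lesssim m^{-1/30}$ without one. The preprint \cite{CGM} also concerns barycenter stability. We were unable to consult it, and it may overlap with the first-layer upper bound in Section~\ref{sec:two}.

Several of our tools are known. Lemma~\ref{lem:gap} is a variant of the estimates in \cite{CDM2,Mer,Ruan}. Inequality \eqref{eq:var} is a form of the variance inequality of Delalande and M\'erigot \cite{DM}, which was applied cell by cell in \cite{LM}. We also use Dudley's polyhedral approximation \cite{Dud}, median-of-means selection as in \cite{LuM}, the Lipschitz truncation argument for matching lower bounds \cite{AST}, and moment-matching priors \cite{LNS}.

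\subsection{Notations}

We identify absolutely continuous measures with their densities and write $T\sharp\mu$ for a pushforward. The Sobolev norm of $H^s(\Omega)$ is normalized by $\|1\|_{H^s}=1$. The class $\cC$ consists of the convex functions $\psi:\R^d\to\R$ whose subgradients lie in $\Omega$. For $\varphi\in C(\Omega)$ we put $\varphi^*(y)=\max_{x\in\Omega}\{\langle x,y\rangle-\varphi(x)\}$, so that $\varphi^*\in\cC$. We take $n\ge2$. Constants in upper bounds depend only on $d$ and on the parameters $s,\ell,L,U$ of Section~\ref{sec:ass}. Lower bounds are stated for large samples, and their constants may depend on all other fixed parameters.

\subsection{Organization}

Section~\ref{sec:dual} presents the estimator and the geometry behind it. Section~\ref{sec:main} contains the upper and lower bounds, and Section~\ref{sec:two} the two-layer model. The longer proofs and the construction of the examples are in the appendices.

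\section{Curvature-free semi-dual approach}\label{sec:dual}

\subsection{Semi-dual formulation}

For $\varphi\in C(\Omega)$ let $G_\varphi(x,y)=\varphi(x)+\varphi^*(y)-\langle x,y\rangle\ge0$. Where $\varphi^*$ is differentiable, $\nabla\varphi^*(y)$ is the only zero of $G_\varphi(\cdot,y)$. For a tuple $\bm\varphi$ define
\[
\sD_{\bm\mu}(\bm\varphi)=\sum_j\omega_j\int\Big(\frac{|y|^2}2-\varphi_j^*(y)\Big)d\mu_j(y),\qquad
w_{\bm\varphi}(x)=\frac{|x|^2}2-\sum_j\omega_j\varphi_j(x).
\]
If $\pi_j$ is an optimal coupling of $\nu$ and $\mu_j$, expanding the square gives
\begin{equation}\label{eq:id}
V_{\bm\mu}(\nu)=\sD_{\bm\mu}(\bm\varphi)+\int w_{\bm\varphi}\,d\nu+\sum_j\omega_j\int G_{\varphi_j}\,d\pi_j .
\end{equation}
By \cite{CE}, there is a continuous tuple with $w_{\bm\varphi}=0$ and $\sD_{\bm\mu}(\bm\varphi)=\sE$. We call its members \emph{optimal potentials} and write $\psi_j=\varphi_j^*$. For absolutely continuous marginals the barycenter is unique \cite{AC}, and \eqref{eq:id} gives $\nabla\psi_j\sharp\mu_j=\bar\mu$.

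Conversely, suppose that the $\varphi_j$ are convex and $C^1$, that $\nabla\varphi_j\sharp\nu=\mu_j$, and that $w_{\bm\varphi}=0$ $\nu$-a.e. Then $V_{\bm\mu}(\nu)=\sD_{\bm\mu}(\bm\varphi)$. If in addition $w_{\bm\varphi}\ge0$, then $\nu$ is a barycenter.

\subsection{Smoothed barycenter estimation}

As in \cite{LZC}, we estimate the marginals and take their barycenter. The difference lies in the first step.
\begin{enumerate}
\item Estimate $\mu_j$ by the density $\tilde\mu_j$ of Lemma~\ref{lem:marg}. This is a histogram for $d\le2$ and a minimum-distance estimator for $d\ge3$.
\item Compute optimal potentials $\tilde\varphi_j$ for $\tilde{\bm\mu}$, and put $\tilde\psi_j=\tilde\varphi_j^*$.
\item Return the barycenter $\tilde\nu=\nabla\tilde\psi_j\sharp\tilde\mu_j$.
\end{enumerate}
To estimate $\sE$, run the first two steps on half of each sample. Then let $\hat\sE=\sD_{\hat{\bm\mu}}(\tilde{\bm\varphi})$, where $\hat{\bm\mu}$ consists of the empirical measures of the other halves. We make no claim of computational efficiency for $d\ge3$.

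\subsection{Geometry of the Fenchel gap}

For $\psi,\psi'\in\cC$ and $r\ge0$, define
\begin{gather*}
\Gamma_\psi(x,y)=\sup_{v\in\R^d}\{\langle x,v\rangle-\psi(y+v)+\psi(y)\},\qquad
\cG(\psi'|\psi)=\int_\Omega\Gamma_\psi(\nabla\psi'(y),y)\,dy,\\
\beta_\psi(y,r)=\sup_{|v|\le r}\{\psi(y+v)-\psi(y)-\langle\nabla\psi(y),v\rangle\}.
\end{gather*}
Note that $0\le\Gamma_{\varphi^*}(x,y)\le G_\varphi(x,y)$ for $x\in\Omega$. Strong convexity of $\varphi$ would give $\beta_{\varphi^*}(y,r)\lesssim r^2$ pointwise. On average, this bound is automatic.

\begin{lemma}[Averaged smoothness]\label{lem:gap}
For $\psi\in\cC$, almost every $y$, and all $x$ and $r\ge0$,
\[
r|x-\nabla\psi(y)|\le\Gamma_\psi(x,y)+\beta_\psi(y,r),\qquad\int_\Omega\beta_\psi(y,r)\,dy\le d^2r^2 .
\]
In particular, $\|\nabla\psi'-\nabla\psi\|_{L^1(\Omega)}\le2d\,\cG(\psi'|\psi)^{1/2}$.
\end{lemma}

Fix $L>0$. We measure the error of a density estimate by
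\[
\Delta_\psi(\mu,\tilde\mu)=\sup_{\psi'\in\cC}\Big\{\Big|\int(\psi'-\psi)\,d(\mu-\tilde\mu)\Big|-\frac L4\,\cG(\psi'|\psi)\Big\}.
\]

\begin{proposition}[Deterministic error bound]\label{prop:det}
Let $\mu_j\le U$ and $\tilde\mu_j\ge L/2$ be densities on $\Omega$, and put $\Delta=\sum_j\omega_j\Delta_{\psi_j}(\mu_j,\tilde\mu_j)$. Then
\[
0\le\sE-\sD_{\bm\mu}(\tilde{\bm\varphi})\le\Delta,\qquad W_1^2(\tilde\nu,\bar\mu)\le24Ud^2\Delta .
\]
\end{proposition}

To control $\Delta$, we must estimate the integrals of all functions in
\[
\cU=\Big\{u=\frac{\psi'-\psi}{\lambda}:\ \psi,\psi'\in\cC,\ \lambda>0,\ \cG(\psi'|\psi)\le\lambda^2,\ \int_\Omega u=0\Big\}.
\]
Lemma~\ref{lem:gap} bounds this class only in $W^{1,1}$. It nevertheless satisfies the entropy bound of an $H^1$ ball.

\begin{theorem}[Entropy of normalized potential differences]\label{thm:ent}
The class $\cU$ is bounded in $L^2(\Omega)$. For every $k\ge0$ it has a $C2^{-k}$-net $N_k$ in $L^2(\Omega)$ with $\log|N_k|\le C2^{kd}$, where $C$ depends only on $d$.
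\end{theorem}

\section{Sample complexity analysis}\label{sec:main}

\subsection{Assumptions}\label{sec:ass}

We work under the first two assumptions of \cite{LZC}.

\begin{assumption}\label{a1}
Each $\mu_j$ has a density on $\Omega$ with $0<L\le\mu_j\le U<\infty$.
\end{assumption}

\begin{assumption}\label{a2}
Each density satisfies $\|\mu_j\|_{H^s}\le\ell$, where $s>0$.
\end{assumption}

Let $\cF$ be the class of densities with these two properties. The following condition, implied by the third assumption of \cite{LZC}, is used only for comparison.

\begin{assumption}\label{a3}
The optimal potentials $\varphi_j$ can be chosen $\alpha$-strongly convex on $\Omega$.
\end{assumption}

The minimax risk, over all estimators $\hat\nu$ based on the $mn$ observations, is
\[
\mathcal R_p(n)=\inf_{\hat\nu}\sup_{\bm\mu\in\cF^m}\E W_p^2(\hat\nu,\bar\mu).
\]

\subsection{Main results}

We first state the two auxiliary results that drive the upper and lower bounds.

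\begin{lemma}[Marginal estimator]\label{lem:marg}
There is a density estimator $\tilde\mu\ge L/2$, based on $n$ observations from $\mu$, such that $\E\Delta_\psi(\mu,\tilde\mu)^2\lesssim\rho_n^2$ for all $\mu\in\cF$ and $\psi\in\cC$.
\end{lemma}

\begin{proposition}[A disconnected barycenter]\label{prop:island}
Let $d\ge2$, and fix positive weights $\omega_1,\omega_2,\omega_3$ with sum one. There are positive densities $\mu_j^0,\mu_j^1\in C^\infty(\Omega)$ and disjoint compact sets $B,B'$ with the following property. For $\tau\in[0,1]$, let $\nu_\tau$ be the barycenter of either
\begin{enumerate}
\item[(a)] the three densities $(1-\tau)\mu_j^0+\tau\mu_j^1$, with weights $\omega_j$, or
\item[(b)] the six densities $\mu_j^0,\mu_j^1$, with weights $(1-\tau)\omega_j,\tau\omega_j$.
\end{enumerate}
Then every $\nu_\tau$ is supported in $B\cup B'$, and $\nu_0(B)=0<\nu_1(B)<1$.
\end{proposition}

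Under Assumption~\ref{a3}, the support of $\bar\mu$ is a continuous image of the cube. That assumption can therefore fail for $C^\infty$ marginals.

\begin{theorem}[Barycenter estimation without curvature]\label{thm:up}
Under Assumptions \ref{a1}--\ref{a2},
\[
\E W_1^2(\tilde\nu,\bar\mu)\lesssim\rho_n,\qquad
\E W_2^2(\tilde\nu,\bar\mu)\lesssim\rho_n^{1/2},\qquad
\E(\hat\sE-\sE)^2\lesssim\rho_n^2+n^{-1}.
\]
If Assumption~\ref{a3} also holds, then $\E W_2^2(\tilde\nu,\bar\mu)\lesssim\alpha^{-2}\rho_n$.
\end{theorem}

\begin{theorem}[Minimax rate in $W_1$]\label{thm:w1}
If $L<1<U$ and $\ell>1$, then $\mathcal R_1(n)\asymp\rho_n$ for all $d,m\ge1$ and $s>0$. The lower bound already holds for identical marginals, which satisfy Assumption~\ref{a3} with $\alpha=1$.
\end{theorem}

\begin{theorem}[Slower rates in $W_2$]\label{thm:w2}
Fix $d\ge2$, $s>0$ and the weights. If $L$ is small enough and $U,\ell$ are large enough, the following hold.
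\begin{enumerate}
\item[(i)] If $m\ge3$, then $\mathcal R_p(n)\gtrsim n^{-1/p}$ for every $p\ge1$. In particular, $\mathcal R_2(n)\gtrsim n^{-1/2}$.
\item[(ii)] If $m\ge6$ and $d\ge5$, then for every $\varepsilon>0$,
\[
\mathcal R_2(n)\gtrsim n^{-\frac{2+s_0}{d+2s_0}-\varepsilon},\qquad s_0=\max\{s-\tfrac12,0\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[The rate $r_n$ is unattainable]
The bound $n^{-1/2}$ exceeds $r_n$ by a power of $n$ when $s>d/2-2$. This covers every $s>0$ for $2\le d\le4$. For $d\ge5$, part (ii) covers every $s>0$, because
\[
\frac{2+s_0}{d+2s_0}\le\frac{2+s}{d+2s}<\frac{2+2s}{d+2s}.
\]
Part (i) with $d=2$ also shows that the first bound of Theorem~\ref{thm:up} fails for every $W_p$ with $p>1$.
\end{remark}

\begin{remark}[What remains open]\label{rem:gap}
For $d=2$ and $m\ge3$, in the setting of Theorem~\ref{thm:w2}, we have
\[
n^{-1/2}\lesssim\mathcal R_2(n)\lesssim n^{-1/2}\sqrt{\log n}.
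\]
For $d\ge3$ our upper and lower exponents both tend to $1/2$ as $s\to\infty$, but they differ for finite $s$. We also do not decide whether $r_n$ is attainable when $m=2$, or when $3\le m\le5$ and $s\le d/2-2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Proposition~\ref{prop:det} and Lemma~\ref{lem:marg} give the first bound. The second follows from $W_2^2\le\sqrt d\,W_1$. Given the first halves of the samples, $\hat\sE$ has mean $\sD_{\bm\mu}(\tilde{\bm\varphi})$. Its variance is $O(1/n)$, since the $\tilde\psi_j$ are uniformly Lipschitz. The same two results now give the third bound.

Under Assumption~\ref{a3} we follow \cite{LZC}. The map $\nabla\psi_j$ is $\alpha^{-1}$-Lipschitz, and
\[
G_{\varphi_j}(x,y)\ge\frac\alpha2|x-\nabla\psi_j(y)|^2,\qquad G_{\varphi_j}(\nabla\psi_j(z),y)\le\frac1{2\alpha}|y-z|^2 .
\]
Insert these in $V_{\tilde{\bm\mu}}(\tilde\nu)\le V_{\tilde{\bm\mu}}(\bar\mu)$, using \eqref{eq:id} with the tuple $\bm\varphi$. This gives
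\[
\sum_j\omega_jW_2^2(\tilde\nu,\nabla\psi_j\sharp\tilde\mu_j)\le\alpha^{-2}\sum_j\omega_jW_2^2(\tilde\mu_j,\mu_j),
\]
and hence $W_2^2(\tilde\nu,\bar\mu)\le4\alpha^{-2}\sum_j\omega_jW_2^2(\tilde\mu_j,\mu_j)$.

Now let $\psi_0=(|\cdot|^2/2)^*$, and let $T=\nabla\psi'$, with $\psi'\in\cC$, transport $\tilde\mu_j$ to $\mu_j$. By convexity, $u=\psi'-\psi_0$ satisfies $u(Ty)-u(y)\ge|Ty-y|^2/2$. Also $\cG(\psi'|\psi_0)\le W_2^2(\tilde\mu_j,\mu_j)/L$. Therefore $W_2^2(\tilde\mu_j,\mu_j)\le4\Delta_{\psi_0}(\mu_j,\tilde\mu_j)$, and Lemma~\ref{lem:marg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w1}]
Only the lower bound remains. Let $N=\lfloor n^{1/(d+2s)}\rfloor$ and $e_k(y)=\prod_i\sqrt2\cos(\pi k_iy_i)$ for $k\in\{1,\dots,N\}^d$. Take all marginals, and hence the barycenter, equal to
\[
\mu_\sigma=1+cn^{-1/2}\sum_k\sigma_ke_k,\qquad\sigma_k\in\{-1,1\}.
\]
For small $c$ we have $\|\mu_\sigma\|_{H^s}\le\ell$. Hoeffding's inequality on a grid of polynomial size shows that at least three quarters of the sign vectors satisfy $\|\mu_\sigma-1\|_\infty\le C(N^d\log n/n)^{1/2}=o(1)$. These vectors give $\mu_\sigma\in\cF$. Draw $\sigma$ uniformly among them, and let $\sigma'$ be a conditionally independent draw from the posterior.

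Fix $k$. At least half of the pairs of sign vectors that differ only at $k$ consist of two admissible vectors. The two sample laws of such a pair have Kullback--Leibler divergence at most $4mc^2/L$. The Bayes error for $\sigma_k$ is therefore bounded below, and so is $\mathbb P(\sigma_k\ne\sigma_k')$.

Let $f$ solve $-\operatorname{div}\nabla f=\mu_\sigma-\mu_{\sigma'}$ with Neumann boundary conditions. Since $n^{-1}\sum_k|k|^{-2}\asymp\rho_n$, Parseval's identity and Khintchine's inequality give
\[
\E\|\nabla f\|_2^2\gtrsim\rho_n,\qquad\E\|\nabla f\|_4^4\lesssim\rho_n^2 .
\]
For each $\lambda>0$ there is a $\lambda$-Lipschitz function $f_\lambda$ with $|\{f\ne f_\lambda\}|\le C\lambda^{-4}\|\nabla f\|_4^4$ \cite{AF}. Test the equation with $f_\lambda$ and apply H\"older's inequality on $\{f\ne f_\lambda\}$. We obtain
\[
\|\nabla f\|_2^2\le\lambda W_1(\mu_\sigma,\mu_{\sigma'})+C\lambda^{-2}\|\nabla f\|_4^4 .
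\]
Taking $\lambda$ to be a large multiple of $\rho_n^{1/2}$ gives $\E W_1(\mu_\sigma,\mu_{\sigma'})\gtrsim\rho_n^{1/2}$. Finally, every estimator satisfies $2\E W_1(\hat\nu,\mu_\sigma)\ge\E W_1(\mu_\sigma,\mu_{\sigma'})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w2}(i)]
Split the indices into three groups with identical marginals, and use family (a) of Proposition~\ref{prop:island}. It lies in $\cF$ for suitable $L,U,\ell$. Put $N=\lceil\sqrt n\rceil$. For some consecutive $\tau,\tau'\in\{0,1/N,\dots,1\}$,
\[
W_p^p(\nu_\tau,\nu_{\tau'})\ge\operatorname{dist}(B,B')^p\,|\nu_\tau(B)-\nu_{\tau'}(B)|\gtrsim1/N .
\]
The Kullback--Leibler divergence between the two sample laws is $O(mn/N^2)=O(1)$. Le Cam's two-point bound \cite[Theorem~2.2]{Tsy} completes the proof.
\end{proof}

Part (ii) is proved in Appendix~\ref{app:def}.

\section{Application: the two-layer sampling model}\label{sec:two}

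Now let $\mu_1,\dots,\mu_m$ be drawn independently from a law $\mathbf P$ on $\cF$, and observe $n$ points from each. Take $\omega_j=1/m$. The target is the minimizer $\mu^*$ of $V_{\mathbf P}=\int F_\mu\,d\mathbf P(\mu)$, where $F_\mu=\frac12W_2^2(\cdot,\mu)$. The corresponding result of \cite{LZC} needs a curvature condition in each layer.

\begin{theorem}[Two-layer sample complexity]
For every $\mathbf P$ on $\cF$,
\[
\E W_1^2(\tilde\nu,\mu^*)\lesssim m^{-1}+\rho_n,\qquad\E W_2^2(\tilde\nu,\mu^*)\lesssim m^{-1/2}+\rho_n^{1/2}.
\]
If $d\ge2$, $L$ is small enough and $U,\ell$ are large enough, then the minimax squared $W_2$ risk is at least of order $m^{-1/2}$, even when the $\mu_j$ are observed exactly.
\end{theorem}

\begin{proof}
Let $\nu_0=(\nu+\nu')/2$, and choose $\varphi$ with $\nabla\varphi^*\sharp\mu=\nu_0$. By Lemma~\ref{lem:gap}, any coupling $\pi$ of $\nu$ and $\mu$ satisfies
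\[
\int G_\varphi\,d\pi\ge\frac{W_1^2(\nu,\nu_0)}{4Ud^2}=\frac{W_1^2(\nu,\nu')}{16Ud^2}.
\]
The same holds for $\nu'$. Identity \eqref{eq:id} with one marginal then gives
\[
F_\mu(\nu)+F_\mu(\nu')-2F_\mu(\nu_0)\ge\kappa W_1^2(\nu,\nu'),\qquad\kappa=(8Ud^2)^{-1}.
\]
Thus any average $V$ of such functionals, with minimizer $\nu'$, satisfies $V(\nu)-V(\nu')\ge\kappa W_1^2(\nu,\nu')$. Moreover, each $F_\mu$ is $\sqrt d$-Lipschitz for $W_1$.

We use the replacement argument of \cite{SSSS}, as was done in \cite{CDM}. Let $\bar\mu'$ be the barycenter after $\mu_1$ is replaced by an independent copy. Adding the two growth inequalities gives $W_1(\bar\mu,\bar\mu')\le\sqrt d/(\kappa m)$. By symmetry,
\[
\E V_{\mathbf P}(\bar\mu)=\E F_{\mu_1}(\bar\mu')\le\E V_{\bm\mu}(\bar\mu)+\frac d{\kappa m}\le V_{\mathbf P}(\mu^*)+\frac d{\kappa m}.
\]
Hence $\E W_1^2(\bar\mu,\mu^*)\le d/(\kappa^2m)$. Theorem~\ref{thm:up}, applied conditionally, gives both upper bounds.

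For the lower bound, use family (b) of Proposition~\ref{prop:island}. By uniqueness of barycenters, $\tau\mapsto\nu_\tau(B)$ is continuous. It is therefore nonconstant on a compact subinterval of $(0,1)$. On that subinterval the Kullback--Leibler divergence between two populations is $O(|\tau-\tau'|^2)$. Now repeat the proof of Theorem~\ref{thm:w2}(i) with $N=\lceil\sqrt m\rceil$.
\end{proof}

\appendix
\section{Deferred proofs}\label{app:def}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
For the first inequality, take $v$ of length $r$ in the direction of $x-\nabla\psi(y)$. For the second, put $R=\sqrt d\,r$. The ball of radius $r$ lies in the convex hull of the coordinate vectors $\pm Re_i$. The function of $v$ that defines $\beta_\psi$ is convex and nonnegative, so
\[
\beta_\psi(y,r)\le\sum_{i=1}^d[\psi(y+Re_i)+\psi(y-Re_i)-2\psi(y)].
\]
Along a line parallel to $e_i$, the $i$th term integrates to $R^2$ times the total increase of $\partial_i\psi$. That increase is at most one. The last claim follows by integrating the first inequality and optimizing over $r$.
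\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Put $A=\sD_{\bm\mu}(\bm\varphi)-\sD_{\bm\mu}(\tilde{\bm\varphi})\ge0$ and $\tilde A=\sD_{\tilde{\bm\mu}}(\tilde{\bm\varphi})-\sD_{\tilde{\bm\mu}}(\bm\varphi)$. By \eqref{eq:id},
\[
\tilde A=\sum_j\omega_j\int G_{\varphi_j}(\nabla\tilde\psi_j(y),y)\,d\tilde\mu_j(y)\ge\frac L2\sum_j\omega_j\cG(\tilde\psi_j|\psi_j).
\]
Therefore $A+\tilde A=\sum_j\omega_j\int(\tilde\psi_j-\psi_j)\,d(\mu_j-\tilde\mu_j)\le\Delta+\tilde A/2$. Hence $A\le\Delta$ and $\tilde A\le2\Delta$.

Let $f$ be $1$-Lipschitz and $t>0$, and put $\psi_j^t=(\varphi_j-tf)^*$. Then
\[
\psi_j^t(y)-\psi_j(y)=\max_{x\in\Omega}\{tf(x)-G_{\varphi_j}(x,y)\}.
\]
By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:sand}
tf(\nabla\tilde\psi_j(y))-G_{\varphi_j}(\nabla\tilde\psi_j(y),y)\le\psi_j^t(y)-\psi_j(y)\le tf(\nabla\psi_j(y))+\beta_{\psi_j}(y,t).
\end{equation}
Comparing the maximizer $x=\nabla\psi_j^t(y)$ with $\nabla\psi_j(y)$ gives
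\[
G_{\varphi_j}(x,y)\le t|x-\nabla\psi_j(y)|\le\tfrac12G_{\varphi_j}(x,y)+\tfrac12\beta_{\psi_j}(y,2t).
\]
Thus $\cG(\psi_j^t|\psi_j)\le4d^2t^2$. Integrate the left inequality of \eqref{eq:sand} against $\tilde\mu_j$ and the right one against $\mu_j$, and take the weighted sum over $j$. We get
\[
t\int f\,d(\tilde\nu-\bar\mu)\le(\Delta+Ld^2t^2)+\tilde A+Ud^2t^2\le3\Delta+2Ud^2t^2,
\]
where we used $L\le U$. Optimizing over $t$ and $f$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Boundedness follows from \eqref{eq:var} with $K=\Omega$. Fix $t=4^{-k}$.

\emph{Step 1: a small family of partitions.} Consider the sums $\Psi=\psi+\psi'$ with $\psi,\psi'\in\cC$, normalized by $\Psi(0)=0$. They are convex, uniformly bounded and uniformly Lipschitz on $\Omega$. By Bronshtein's theorem \cite{Bro}, they have a $t$-net in the uniform norm with at most $\exp(Ct^{-d/2})$ elements. We choose the net inside this class.

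Let $\Psi_0$ be a net element. The set $\{y+x:y\in\Omega,\ x\in\partial\Psi_0(y)\}$ is bounded, so it contains a $\sqrt t$-net of at most $Ct^{-d/2}$ points $y_i+x_i$. Given $y$ and $x\in\partial\Psi_0(y)$, the nearest such point satisfies
\[
0\le\Psi_0(y)-\Psi_0(y_i)-\langle x_i,y-y_i\rangle\le\langle x-x_i,y-y_i\rangle\le\tfrac14|x+y-x_i-y_i|^2\le t .
\]
Partition $\Omega$, up to null sets, according to which of these tangent planes is largest. We obtain at most $\exp(C2^{kd})$ partitions, each into at most $C2^{kd}$ convex bodies. For every pair $\psi,\psi'$, one of these partitions has the property that $\psi+\psi'$ is within $2t$ of an affine function on each cell.

\emph{Step 2: approximation on a cell.} Let $K$ be such a cell, with centroid $z$. Let $l,l'$ be supporting affine functions of $\psi,\psi'$ at $z$. The sum $(\psi-l)+(\psi'-l')$ is nonnegative, vanishes at $z$, and is within $2t$ of an affine function $a$. Thus $a\ge-2t$ on $K$ and $a(z)\le2t$.

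Since $z-(y-z)/d\in K$ for $y\in K$, it follows that $a\le(4d+2)t$ on $K$. Hence both $\psi-l$ and $\psi'-l'$ take values in $[0,(4d+4)t]$. Apply \eqref{eq:aff} and sum over the cells. Every $u\in\cU$ is then within $C_02^{-k}$, in $L^2$, of a function that is piecewise affine on one of our partitions. These functions form at most $\exp(C2^{kd})$ linear spaces, each of dimension at most $C2^{kd}$.

\emph{Step 3: induction.} Enlarge $C_0$ so that $N_{-1}=\{0\}$ is a $4C_0$-net. Suppose that $N_{k-1}$ is a $4C_02^{-k}$-net. The approximant of $u$ from Step 2 lies within $5C_02^{-k}$ of a point of $N_{k-1}$. The intersection of such a ball with one of the linear spaces is covered by $\exp(C2^{kd})$ balls of radius $C_02^{-k}$. All their centers together form a $2C_02^{-k}$-net $N_k$, with $\log|N_k|\le\log|N_{k-1}|+C2^{kd}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:marg}]
The quantity $\Delta_\psi$ is bounded by a dimensional constant, so we may assume that $n$ is large.

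\emph{The case $d\ge3$.} Choose $J$ with $2^J\asymp n^{1/(d+2s)}$. For $0\le k\le J$, let $\mathcal T_k$ consist of the nonzero differences $v-v'$, with $v\in N_k$ and $v'\in N_{k-1}$, normalized in $L^2$. By the entropy bound for Sobolev balls \cite{BS}, $\cF$ has a $2^{-Js}$-net in $L^2$ with at most $\exp(C2^{Jd})$ elements. Add their normalized differences to $\mathcal T_J$.

Fix an integer $b\ge10$ such that $|\mathcal T_k|\le e^{b_k}$, where $b_k=b2^{kd}$. Since $s>0$, we have $b_J\le n$ for large $n$. For $f\in\mathcal T_k$, let $M_k(f)$ be a median of the averages of $f$ over $b_k$ disjoint blocks of $\lfloor n/b_k\rfloor$ observations. Define
\[
S(\mu')=\max_{k\le J}\max_{f\in\mathcal T_k}\sqrt{n/b_k}\,\Big|M_k(f)-\int f\,d\mu'\Big| .
\]
Let $\tilde\mu$ be the first element of a fixed $L^2$-dense sequence in $\cF$ with $S(\tilde\mu)\le\inf_{\cF}S+1$.

By Chebyshev's inequality, a block average deviates by more than $x\sqrt{b_k/n}$ with probability at most $2U/x^2$. The median deviates only if at least half the blocks do. For large $x$ this gives
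\[
\mathbb P(S(\mu)>x)\le\sum_k(8e^2U/x^2)^{b_k/2}\lesssim x^{-10}.
\]
So $Z=2S(\mu)+1$ has a bounded fourth moment, and
\begin{equation}\label{eq:tests}
\Big|\int f\,d(\tilde\mu-\mu)\Big|\le Z\sqrt{b_k/n}\qquad(f\in\mathcal T_k).
\end{equation}
Apply \eqref{eq:tests} to the normalized difference of the net points nearest to $\tilde\mu$ and $\mu$, if they are distinct. In either case we get $\|\tilde\mu-\mu\|_2\le4\cdot2^{-Js}+Z\sqrt{b_J/n}\lesssim Z2^{-Js}$.

For $u\in\cU$, let $u_k$ be its nearest point in $N_k$, and write $u=\sum_{k=0}^J(u_k-u_{k-1})+(u-u_J)$. Then
\[
D:=\sup_{u\in\cU}\Big|\int u\,d(\tilde\mu-\mu)\Big|\lesssim Z\Big(n^{-1/2}\sum_{k=0}^J2^{k(d/2-1)}+2^{-J(s+1)}\Big)\lesssim Z\rho_n^{1/2}.
\]
Finally, $\Delta_\psi\le\sup_{\lambda\ge0}(\lambda D-L\lambda^2/4)=D^2/L$.

\emph{The case $d\le2$.} Let $\hat\mu$ be the histogram with bins of side $h\asymp\rho_n^{1/2}$. If the constant in $h$ is large, Chernoff's bound gives $\hat\mu\ge L/2$ outside an event of probability $O(n^{-2})$. Take $\tilde\mu=1$ on that event and $\tilde\mu=\hat\mu$ otherwise. It suffices to bound $\Delta_\psi(\mu,\hat\mu)$.

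For Lipschitz $u$, integration along segments gives
\[
u(x)-\int_\Omega u=\int_\Omega\langle\nabla u(y),k(x,y)\rangle\,dy,
\]
with a fixed kernel satisfying $|k(x,y)|\le C|x-y|^{1-d}$. Let $k_h(x,y)$ be the average of $k(\cdot,y)$ over the bin of $x$. Then $|k_h(x,y)|\le C(|x-y|+h)^{1-d}$. Put
\[
\xi(y)=\frac1n\sum_{i=1}^n\big(k_h(X_i,y)-\E k_h(X_i,y)\big).
\]
Rosenthal's inequality gives $\E|\xi(y)|^6\lesssim\rho_n^3+n^{-5}h^{-4}\lesssim\rho_n^3$, uniformly in $y$. The $L^1$ Poincar\'e inequality on each bin controls the bias. Hence
\[
\Big|\int u\,d(\hat\mu-\mu)\Big|\le\frac L4\int_\Omega|\nabla u|\,\Xi\,dy,\qquad\Xi=\frac4L(Ch+|\xi|).
\]
Lemma~\ref{lem:gap} with $r=\Xi(y)$ now yields $\Delta_\psi(\mu,\hat\mu)\le\frac L4\int_\Omega\beta_\psi(y,\Xi(y))\,dy$. With $\delta=\rho_n^{1/2}$,
\[
\beta_\psi(y,\Xi(y))\le\beta_\psi(y,\delta)+\sum_{i\ge0}\beta_\psi(y,2^{i+1}\delta)\,\mathbf 1\{\Xi(y)>2^i\delta\}.
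\]
The $i$th indicator has $L^2(\mathbb P)$ norm $O(8^{-i})$. Minkowski's inequality and Lemma~\ref{lem:gap} give $(\E\Delta_\psi^2)^{1/2}\lesssim\delta^2\sum_i4^i8^{-i}\lesssim\rho_n$.
\end{proof}

In the next two proofs we replace $\Omega$ by a cube $Q=[-R,R]^d$. This changes only constants.

\begin{proof}[Proof of Proposition \ref{prop:island}]
It suffices to treat $d=2$. Indeed, taking the product of every marginal with a common uniform measure does the same to the barycenter.

Take $\varphi_j,\nu,\mu_j,w,q$ from Lemma~\ref{lem:hole} with $k=3$, and let $x_0\in H$ be a zero of $w$. Choose $\eta>0$ so small that $q(x_0)<-2\eta$ and $w>0$ on the shell $\mathcal S=\{-2\eta\le q\le-\eta\}$. Put $B=\{q\le-2\eta\}$ and $B'=Q\setminus\{q<-\eta\}$.

\emph{Step 1: the shell stays empty.} Consider problems in which each $\mu_j$ is replaced by at most two measures of total weight $\omega_j$, each within $W_1$ distance $\delta$ of $\mu_j$. We claim that for small $\delta$ their barycenters do not charge $\mathcal S$.

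Take a sequence of such problems with $\delta\to0$. Their barycenters $\nu'$ converge to $\nu$, by uniqueness. Let $\varphi'$ be an optimal potential for a marginal in group $j$, and put $\psi'=(\varphi')^*$. Up to constants and subsequences, $\psi'$ converges locally uniformly. By stability of optimal plans, the gradient of the limit transports $\mu_j$ to $\nu$. Since $\mu_j>0$, Brenier's uniqueness theorem shows that the limit equals $\varphi_j^*$ on $Q$, up to a constant.

Therefore $\hat\varphi'(x)=\max_{y\in Q}\{\langle x,y\rangle-\psi'(y)\}$ converges uniformly to $\varphi_j$, up to constants. We have $\hat\varphi'\le\varphi'$, with equality on the support of $\nu'$. That support thus consists of minimizers of $|x|^2/2$ minus the weighted sum of the $\hat\varphi'$. This function converges uniformly to $w$, up to constants. Since $\min_{\mathcal S}w>0=\min_Qw$, the claim follows.

\emph{Step 2: mass inside the shell.} Let $y_j=\nabla\varphi_j(x_0)$, and choose $\theta\in(0,1)$ with $\theta\operatorname{diam}Q<\delta$. Consider the marginals $(1-\theta)\mu_j+\theta\delta_{y_j}$. The measure $(1-\theta)\nu+\theta\delta_{x_0}$ attains the value $\sD(\bm\varphi)$. By \eqref{eq:id}, every barycenter $\nu'$ is therefore supported on $\{w=0\}$, and $\nabla\varphi_j$ pushes it to the $j$th marginal.

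The set $\nabla\varphi_j(\overline H)$ is Lebesgue null, so $\nu'(\overline H)\le\theta$. Each fibre $\{\nabla\varphi_j=y_j\}$ lies in $\overline H$ and has $\nu'$-mass $\theta$. Hence $\nu'$-almost every $x\in\overline H$ lies in all three fibres. At such a point $\nabla w(x)=0$, which means that $x=\sum_j\omega_jy_j=x_0$. We conclude that $\nu'(B)=\theta$.

Put $\mu_j^0=\mu_j$ and $\mu_j^1=(1-\theta)\mu_j+\theta\zeta_j$, where $\zeta_j$ is a smooth density close to $\delta_{y_j}$. Step 1 applies to both families (a) and (b). Limits of barycenters are barycenters, so $\nu_1(B)\to\theta$ as $\zeta_j\to\delta_{y_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:w2}(ii)]
We perturb the example of Lemma~\ref{lem:hole} by many small bumps. Positive bumps leave the hole empty, whereas negative bumps draw mass into it. We then show that the data cannot distinguish the two situations.

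By grouping indices, we may work with six marginals. Take the example with $k=6$, and write $x=(x_1,x_2,x')$. Add $|x'|^2/2$ to each potential, and take products with the uniform measure in $x'$. The hole $H$ becomes the cylinder $\{x_1^2+x_2^2<1\}$. In $H$, the potential $\varphi_j$ is a strongly convex polynomial $\theta_j$ of the $d-1$ variables $(\langle x,u_j\rangle,x')$, and
\[
W:=\frac{|x|^2}2-\sum_j\omega_j\theta_j=\epsilon\,(x_1^2+x_2^2-1)^2(4x_1^2+4x_2^2-1)^2 .
\]
Let $e_j$ be the unit direction in which $\theta_j$ is constant, and put $\Pi_j=e_j^\perp$. Where $0.05\le|x_1|\le0.24$, every $e_j$ is transversal to both cylinders on which $W$ vanishes. Fix an integer $K>\max\{s+1,1/\varepsilon\}$.

\emph{Step 1: perturbation inside the hole.} Let $0\le\phi\le1$ be smooth, supported in the unit ball of $\R^{d-1}$, and equal to one on the ball of radius $1/2$. For small $h$, choose $M\asymp h^{1-d}$ points $z_i\in[0.1,0.2]\times[0,1]^{d-2}$, separated by a large multiple of $h$. For small $\bar a$ and $a\in[-\bar a,\bar a]^M$, put
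\[
f(x_1,x')=h^2\sum_ia_i\,\phi\Big(\frac{(|x_1|,x')-z_i}h\Big),\qquad\lambda=\bar ah^2 .
\]
The function $W+f$ is even in $x_1$. It is strongly convex in $x_1$ on a fixed neighborhood of $\partial H\cap\{0.05\le|x_1|\le0.24\}$. Let $\pm\gamma(x_2,x')$ be its minimizers there and $g(x_2,x')$ its minimum value. We have $\gamma=(1-x_2^2)^{1/2}$ and $g=0$, unless the corresponding point of $\partial H$ lies in the support of $f$. Extend $g$ by zero.

Let $H^a$ be the hole with the modified boundary $|x_1|=\gamma$, and set
\[
\theta_1^a=\theta_1-f/\omega_1,\qquad\theta_2^a=\theta_2+g/\omega_2,\qquad\theta_j^a=\theta_j\quad(j\ge3).
\]
The Hessians of $f$ and $g$ are $O(\bar a)$, so each $\theta_j^a$ is still strongly convex in the same $d-1$ variables. The function $W^a=W+f-g$ vanishes with its gradient on $\partial H^a$. It is nonnegative in the fixed neighborhood above.

Put $B=\{x_1^2+x_2^2\le1/2\}$. At the remaining points of $H^a\setminus B$, either $f=g=0$ or $W$ is bounded below by a positive constant. On $B$ we have $g=0$. For small $h$ it follows that, on $H^a$,
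\begin{equation}\label{eq:sign}
W^a\ge-\lambda\mathbf 1_B,\qquad\text{and}\qquad W^a\ge0\ \text{ if all }a_i\ge0 .
\end{equation}

\emph{Step 2: perturbation outside the hole.} Each index $i$ changes four patches of $\partial H$, of diameter $O(h)$. Near one of them use the coordinates $(\varrho,x_2,x')$, where $\varrho=|x_1|-\gamma$. We seek polynomials $p_j=\sum_{l=0}^{K+2}c_{jl}(x_2,x')\varrho^l$ with $\sum_j\omega_jp_j=0$ such that
\[
\varphi_j^++p_j-\theta_j^a=O(\varrho^2),\qquad
\omega_j^2\det D^2(\varphi_j^++p_j)-\omega_1^2\det D^2(\varphi_1^++p_1)=O(\varrho^{K+1}).
\]
The first condition determines $c_{j0}$ and $c_{j1}$. It is compatible with the sum condition because $W^a=O(\varrho^2)$.

For $l\ge2$, the coefficient of $\varrho^{l-2}$ in the $j$th determinant is $l(l-1)\kappa_jc_{jl}$ plus terms involving earlier coefficients. Here $\kappa_j=\operatorname{cof}(D^2\theta_j^a)(\nabla\varrho,\nabla\varrho)$, which is bounded below by transversality. Together with $\sum_j\omega_jc_{jl}=0$, this is a uniformly invertible linear system for the $c_{jl}$. The recursion is local and has a unique solution. Hence $p_j=0$ where the boundary data are unchanged, and also when $a_i=0$.

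For uniform bounds, write $x=\xi+hX$, with $\xi\in\partial H$ the center of the patch. Subtract the unperturbed tangent planes from the potentials, and divide by $h^2$. On bounded sets of $X$, all the data are then smooth in $(X,a_i)$, uniformly in $h$ and $\xi$. The implicit function theorem and the recursion give the same conclusion for the rescaled $\gamma$, $g$ and $p_j$. In particular, the rescaled $p_j$ and its $X$-derivatives are $O(|a_i|)$.

Let $\chi\in C_c^\infty(-1,1)$ equal one near zero. The function $\chi(\varrho/h)p_j$ is supported in the interior of a ball $D$ of radius $O(h)$, and these balls are disjoint. Define
\[
\varphi_j^a=\theta_j^a\ \text{ on }H^a,\qquad\varphi_j^a=\varphi_j^++\chi(\varrho/h)p_j\ \text{ on }D\setminus H^a,\qquad\varphi_j^a=\varphi_j\ \text{ elsewhere}.
\]
By Lemma~\ref{lem:hole}(c), $D^2\varphi_j^+$ is uniformly positive definite on the balls. So $\varphi_j^a$ is convex and $C^1$, and $w_{\bm\varphi^a}=W^a\mathbf 1_{H^a}$.

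\emph{Step 3: the marginals.} Let $\nu^a$ vanish on $H^a$, equal $c_*\omega_1^2\det D^2\varphi_1^a$ on each $D\setminus H^a$, and equal $\nu$ elsewhere. Put $\mu_j^a=\nabla\varphi_j^a\sharp\nu^a$.

The gradient of $\varphi_j^++\chi(\varrho/h)p_j$ is a diffeomorphism of $D$ onto $\nabla\varphi_j^+(D)$. Its $e_j$-component vanishes on $\partial H^a$ and increases strictly along $e_j$. Thus $D\setminus H^a$ is mapped onto the part of $\nabla\varphi_j^+(D)$ on one side of $\Pi_j$. This image does not depend on $a$, and on it
\[
\frac{\mu_j^a}{\mu_j}\circ\nabla\varphi_j^a=\frac{\omega_1^2\det D^2\varphi_1^a}{\omega_j^2\det D^2\varphi_j^a}.
\]
For $j=1$ this shows that $\nu^a(D)=\nu(D)$. For every $j$, the ratio equals one near $\partial D$, and it is $1+O((\varrho/h)^{K+1})$. The change of density, extended by zero across $\Pi_j$, is therefore $C^K$. Hence
\[
\mu_j^a=\mu_j+\sum_i\sigma_{ji}(a_i,\cdot),\qquad\sigma_{ji}(0,\cdot)=0,\qquad\int\sigma_{ji}(a_i,y)\,dy=0 .
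\]
For fixed $j$, the summands are carried by disjoint sets of volume $O(h^d)$ that do not depend on $a$. They satisfy $|\partial_{a_i}^lD_y^r\sigma_{ji}|\lesssim h^{-r}$ for $l+r\le K$. By interpolation,
\begin{equation}\label{eq:norms}
\|\mu_j^a-\mu_j\|_\infty\lesssim\bar a,\qquad\|\mu_j^a-\mu_j\|_{H^s}\lesssim\bar a\,h^{1/2-s}.
\end{equation}

\emph{Step 4: the barycenters.} If all $a_i\ge0$, then \eqref{eq:sign} shows that the barycenter of $\bm\mu^a$ is $\nu^a$. Its support is at a fixed positive distance from $B$.

Suppose instead that $a_i=-\bar a$ for at least $pM$ indices, with $p>0$ fixed. Let $\nu'$ be the barycenter and $\bm\varphi'$ optimal potentials. We claim that $\vartheta:=\nu'(B)\gtrsim\lambda$.

Put $v_j=(\varphi_j')^*-(\varphi_j^a)^*$. We have $\sD(\bm\varphi')=V(\nu')\le V(\nu^a)=\sD(\bm\varphi^a)$. By \eqref{eq:id} and \eqref{eq:sign},
\[
\sum_j\omega_j\int G_{\varphi_j^a}\big(\nabla(\varphi_j')^*(y),y\big)\,d\mu_j^a(y)\le\lambda\vartheta,\qquad\sum_j\omega_j\int v_j\,d\mu_j^a\le\lambda\vartheta .
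\]
Lemma~\ref{lem:gap} gives $\|\nabla v_j\|_{L^1(Q)}\lesssim\sqrt{\lambda\vartheta}$. The Poincar\'e and trace inequalities in $W^{1,1}$ then give
\[
\int_{\Pi_j\cap Q}\Big|v_j-\int v_j\,d\mu_j^a\Big|\lesssim\sqrt{\lambda\vartheta}.
\]
Next, $v_j(\nabla\varphi_j^a(x))\ge\varphi_j^a(x)-\varphi_j'(x)$, so $\sum_j\omega_jv_j(\nabla\varphi_j^a(x))\ge-W^a(x)$ on $H^a$. The right side equals $\lambda$ on
\[
Z=\{x_1^2+x_2^2=1/4,\ x_1>0,\ x_2>0,\ f=-\lambda\}.
\]
The surface measure of $Z$ is bounded below. By transversality, $\nabla\varphi_j^a$ maps $Z$ into $\Pi_j\cap Q$ with uniform bi-Lipschitz constants. Averaging over $Z$ gives $\lambda\lesssim\sqrt{\lambda\vartheta}+\lambda\vartheta$, which proves the claim. Consequently, any barycenter of the first kind is at squared $W_2$ distance $\gtrsim\lambda$ from any barycenter of the second kind.

\emph{Step 5: indistinguishability.} Choose $h=n^{-1/(d+2s_0)}$ and $\bar a=h^{s_0}n^{-\varepsilon}$. Both norms in \eqref{eq:norms} tend to zero, so the marginals lie in $\cF$ for suitable $L,U,\ell$.

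Take the divided difference at $-1$ and at $K$ distinct points of $[0,1]$. It is a signed measure that annihilates polynomials of degree less than $K$. Its normalized positive and negative parts are probability measures with the same first $K-1$ moments. One of them, $\pi_1$, charges $-1$. The other, $\pi_0$, is supported in $[0,1]$. Draw the $a_i/\bar a$ independently from $\pi_0$ or from $\pi_1$. The first prior always gives the first case of Step 4. The second gives the second case, with $p=\pi_1(\{-1\})/2$, with probability tending to one.

Let $P_a$ be the joint density of the observations. By Leibniz's rule, $\partial_{a_i}^KP_a/P_a$ is a sum over sets of at most $K$ observations. Each set contributes boundedly many products of independent centered factors, each of variance $O(h^d)$. Contributions of different sets are orthogonal under $P_a$. Since $nh^d\ge1$, we get $\|\partial_{a_i}^KP_a\|_{L^1}\lesssim(nh^d)^{K/2}$.

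By Taylor's formula, changing the prior of one coordinate changes the mixture by $O((\bar a^2nh^d)^{K/2})=O(n^{-\varepsilon K})$ in total variation. There are $M=O(n)$ coordinates, so the distance between the two mixtures tends to zero. An estimator with risk $o(\lambda)$ would distinguish them, by Step 4. Hence $\mathcal R_2(n)\gtrsim\lambda=n^{-(2+s_0)/(d+2s_0)-\varepsilon}$.
\end{proof}

\section{Technical lemmas}

\begin{lemma}[Local variance inequality]
Let $K\subset\Omega$ be a convex body and $\psi,\psi'\in\cC$. Put $u=\psi'-\psi$ and $g(y)=\Gamma_\psi(\nabla\psi'(y),y)$, and let $u_K$ be the mean of $u$ on $K$. For every affine $l$,
\begin{equation}\label{eq:var}
\int_K|u-u_K|^2\le C_d\big(\osc_K(\psi-l)+\osc_K(\psi'-l)\big)\int_Kg .
\end{equation}
If $\psi$ and $\psi'$ are each within $t$ of an affine function on $K$, then
\begin{equation}\label{eq:aff}
\min_{a\ \mathrm{affine}}\int_K|u-a|^2\le C_d\,t\int_Kg .
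\end{equation}
\end{lemma}

\begin{proof}
First let $a,b$ be convex Lipschitz functions on $[0,1]$, and put
\[
\gamma(y)=\sup_{z\in[0,1]}\{a(y)+b'(y)(z-y)-a(z)\},\quad F(p)=|\{a'\le p\}|,\quad H(p)=|\{b'\le p\}| .
\]
The conjugate of $a$ has derivative $F$. Hence $\gamma(y)=\int_{a'(y)}^{b'(y)}(F(p)-y)\,dp$, and Fubini's theorem gives $\int_0^1\gamma=\frac12\int(F-H)^2\,dp$.

Up to a constant, $(b-a)(y)=\int[(y-H(p))_+-(y-F(p))_+]\,dp$. The integrand has oscillation $|F-H|$ in $y$, and it is constant on each side of the interval between $F$ and $H$. Its variance is therefore at most $(F-H)^2\theta$, where $\theta=F+H$ for $p<0$ and $\theta=2-F-H$ for $p\ge0$. Moreover,
\[
\int\theta\,dp=\int_0^1(|a'|+|b'|)\le2(\osc a+\osc b).
\]
The Minkowski and Cauchy--Schwarz inequalities give $\operatorname{Var}(b-a)\le4(\osc a+\osc b)\int_0^1\gamma$.

Let $O$ be the sum of the oscillations in \eqref{eq:var}. Apply the last inequality to $\psi-l$ and $\psi'-l$ on a chord $I$ of $K$, where $\gamma\le g$. It gives $\iint_{I\times I}|u(y)-u(z)|^2\le8O|I|\int_Ig$. Let $I_{y,e}$ be the chord through $y$ in direction $e$. Using polar coordinates for $z-y$, we obtain
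\[
\iint_{K\times K}|u(y)-u(z)|^2\le4O\int_Kg(y)\int_{S^{d-1}}|I_{y,e}|^d\,de\,dy\le2^{d+2}d\,O\,|K|\int_Kg .
\]
This proves \eqref{eq:var}.

For \eqref{eq:aff}, let $l,l'$ be the affine approximants. Let $v$ be the standard deviation of $u$ on $K$, and $\bar g$ the mean of $g$. By John's theorem, the oscillation of an affine function on $K$ is at most $C_d$ times its standard deviation. Thus $\osc_K(l'-l)\le C_d(v+2t)$, and \eqref{eq:var} gives $v^2\le C(t+v)\bar g$. Considering the cases $v\le2t$ and $v>2t$, we find $\min\{v,2t\}^2\le3Ct\bar g$. Now take $a=u_K$ or $a=l'-l$.
\end{proof}

\begin{lemma}[A barycenter with a hole]\label{lem:hole}
Let $k\in\{3,6\}$, and fix $k$ positive weights with sum one. There are a square $Q=[-R,R]^2$, an open convex set $H\Subset Q$, convex functions $\varphi_j\in C^1(\R^2)$, and a probability density $\nu$ on $Q$ vanishing on $H$, such that the following hold.
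\begin{enumerate}
\item[(a)] Outside $\overline H$, each $\varphi_j$ is smooth with positive definite Hessian. It equals $|x|^2/2$ near $\partial Q$ and outside $Q$.
\item[(b)] We have $w:=w_{\bm\varphi}=\epsilon q^2P\mathbf 1_H$ with $\epsilon>0$. Here $q$ and $P$ are analytic near $\overline H$, $q$ is strongly convex, $H=\{q<0\}$, $P>0$ on $\partial H$, and $\min_HP=0$.
\item[(c)] In an outer collar of $\partial H$ we have $\nu=c_*\omega_j^2\det D^2\varphi_j$ for every $j$, with one constant $c_*>0$. The restriction of $\varphi_j$ to this collar has an analytic extension $\varphi_j^+$ across $\partial H$. All the $D^2\varphi_j^+$ are positive definite at boundary points where no inner Hessian vanishes on the tangent direction.
\item[(d)] The set $\nabla\varphi_j(\overline H)$ is null, and $\mu_j=\nabla\varphi_j\sharp\nu$ has a positive density in $C^\infty(Q)$.
\item[(e)] If $k=6$, then $q=|x|^2-1$ and $P=(4|x|^2-1)^2$. On $H$, $\varphi_j$ is a strongly convex polynomial of $\langle x,u_j\rangle$. The $u_j$ are the unit vectors with angles $0,\pi/6,\dots,5\pi/6$, ordered so that $u_1=(1,0)$ and $u_2=(0,1)$.
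\end{enumerate}
In particular, $\nu$ is the barycenter of the $\mu_j$.
\end{lemma}

\begin{proof}
We construct $\Phi_j=\omega_j\varphi_j$.

\emph{Step 1: the inner potentials.} We find pairwise independent linear forms $l_j$ with $\sum_jl_j^2=|x|^2$. On any given disk, and for small $\epsilon$, we find analytic functions $\Theta_j,q,P$ such that
\begin{equation}\label{eq:inner}
\Theta_j\text{ is convex},\qquad\det D^2\Theta_j=0,\qquad\frac{|x|^2}2-\sum_j\Theta_j=\epsilon q^2P,\qquad\min_{\{q\le0\}}P=0 .
\end{equation}
As $\epsilon\to0$, they will satisfy $\Theta_j=l_j^2/2+O(\epsilon)$, $q\to q_0$ and $P\to P_0$ in every $C^r$ norm.

For $k=6$, take $l_j=\langle x,u_j\rangle/\sqrt3$, and take $q=q_0$ and $P=P_0$ as in (e). For $i\le5$, the sum $\sum_j\langle x,u_j\rangle^{2i}$ is a positive multiple of $|x|^{2i}$. So there is a polynomial $p$ with $\sum_jp(\langle x,u_j\rangle)=-q^2P$. Put $\Theta_j=l_j^2/2+\epsilon p(\langle x,u_j\rangle)$.

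For $k=3$, write $t=x_2/2$, $X=x_1^2$ and $T=t^2$. Take
\[
l_1=\sqrt3\,t,\qquad l_{2,3}=\frac{t\pm x_1}{\sqrt2},\qquad q_0=3X+T-1,\qquad P_0=3X+31T .
\]
Consider the parts, even in $x_1$, of the polynomials $A(t+x_1)+x_1B(t+x_1)$. Modulo polynomials in $t$, they include
\begin{gather*}
X,\qquad X^2+6XT,\qquad X^2+3XT,\\
X^3+15X^2T+15XT^2,\qquad X^3+10X^2T+5XT^2 .
\end{gather*}
Modulo $T^3$, the leading part of $q_0^2P_0$ is $27(X^3+11X^2T+7XT^2)$. This is a combination of the last two, with coefficients $27/5$ and $108/5$. Hence there are polynomials $A,B$, affine in a parameter $c\in[-\frac12,\frac12]$, for which this even part is $-\frac12q_0^2(P_0-c)$ modulo polynomials in $t$. For a large fixed $S$, define
\[
\Theta_2(x_1,t)=\max_{|\sigma|\le S}\Big\{\frac{\sigma(t+x_1)}2-\frac{\sigma^2}4+\epsilon\big(A(\sigma)+x_1B(\sigma)\big)\Big\},\qquad\Theta_3(x_1,t)=\Theta_2(-x_1,t).
\]
These functions are convex. Their gradients lie on curves, so their Hessians are singular. For small $\epsilon$, the maximizer $\sigma=t+x_1+O(\epsilon)$ extends holomorphically to any given bounded set of complex arguments.

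The function $F=(l_2^2/2+l_3^2/2-\Theta_2-\Theta_3)/\epsilon$ is even in $x_1$. It is therefore analytic in $(X,t,\epsilon,c)$, including at negative $X$ and at $\epsilon=0$. At $\epsilon=0$ it equals $q_0^2(P_0-c)$ plus a polynomial in $t$. As a function of $X$ it then has the critical point $(1-T)/3$, with second derivative $18(1+30T-c)>0$. The implicit function theorem continues this to an analytic critical point $X=\gamma(t)$. Put
\[
q=3(X-\gamma(t)),\qquad\Theta_1=l_1^2/2+\epsilon F(\gamma(t),t).
\]
Taylor's formula gives $F(X,t)-F(\gamma(t),t)=q^2P$, with $P\to P_0-c$. By the intermediate value theorem, some $c=c(\epsilon)\to0$ gives $\min_{\{q\le0\}}P=0$. This proves \eqref{eq:inner}. In both cases put $H=\{q<0\}$.

We will use the following estimate. Let $b$ be smooth, and let $\chi$ be smooth and convex on $[0,\infty)$, with $\chi(0)=\chi'(0)=0$ and $\chi'(q)\le3q\chi''(q)$. Put
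\[
N_\chi=D^2(\chi\circ q)=\chi''\,\nabla q\otimes\nabla q+\chi'D^2q .
\]
For small $q>0$,
\begin{equation}\label{eq:hess}
(b-C\sqrt q)N_\chi\preceq D^2\big(b\,\chi(q)\big)\preceq(b+C\sqrt q)N_\chi,
\end{equation}
with $C$ independent of $\chi$. Indeed, since $D^2q\succ0$, we have $\chi'|\langle\nabla q,v\rangle||v|\le C\sqrt q\,N_\chi(v,v)$. Also $\chi\le q\chi'$.

\emph{Step 2: an extension to the plane.} Put $b_1=P-\frac12$ and $b_j=1/(2k-2)$ for $j\ge2$. Write
\[
\Theta_j+\epsilon b_jq^2=l_j^2/2+\epsilon F_j,\qquad\text{so that}\quad\sum_jF_j=0 .
\]
We have $P_0\ge1$ on $\{q_0\ge0\}$. By \eqref{eq:hess}, the displayed functions have positive definite Hessians on $\{0<q\le\eta_0\}$, for some $\eta_0$ independent of $\epsilon$.

Let $e_j$ be a unit vector in the kernel of $l_j$. On bounded parts of $\{q\ge\eta_0\}$, and for small $\epsilon$,
\[
\partial_{e_j}^2F_j\ge\partial_{e_j}^2(b_jq^2)\ge c_1>0 .
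\]
For $j\ge2$ this follows from strong convexity of $q_0$. For $j=1$ we also use $\partial_{e_1}^2P_0\ge0$ and $\partial_{e_1}P_0\,\partial_{e_1}q_0\ge0$ on $\{q_0\ge0\}$.

Choose a smooth convex $g:\R\to\R$ that vanishes on a large interval around zero and has $g''=1$ outside a larger one. The functions $S_j=\sum_ig(l_i)-k\,g(l_j)$ have bounded Hessians, vanish near $\{q\le\eta_0\}$, and sum to zero. Moreover,
\[
\partial_{e_j}^2S_j=\sum_{i\ne j}g''(l_i)\,l_i(e_j)^2\ge0 .
\]
Since $k\ge3$, this is bounded below by a positive constant outside some disk. Let $\zeta$ be a compactly supported cutoff equal to one on that disk, and carry out Step 1 on a disk containing its support. Put
\[
\Phi_j=l_j^2/2+\epsilon(\zeta F_j+MS_j).
\]
For large $M$, the bracket has bounded Hessian, and its second derivative along $e_j$ is uniformly positive outside $\{q<\eta_0\}$. For small $\epsilon$, $D^2\Phi_j$ is therefore uniformly positive definite there. We now fix $\epsilon$.

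Finally, interpolate between $\Phi_j$ and $\omega_j|x|^2/2$ on $e^\Lambda\le|x|\le e^{2\Lambda}$, using one smooth cutoff function of $\Lambda^{-1}\log|x|$ for all $j$. Derivatives of the cutoff contribute $O(1/\Lambda)$ to the Hessians. For large $\Lambda$, the resulting functions have positive definite Hessians outside $\overline H$. They sum to $|x|^2/2$ and equal $\omega_j|x|^2/2$ far away.

\emph{Step 3: equal Jacobians near $\partial H$.} Consider the Cauchy problem
\begin{gather*}
\det D^2(\Theta_1+v_1)=\dots=\det D^2(\Theta_k+v_k),\qquad\sum_jv_j=\epsilon q^2P,\\
v_j=0\ \text{ and }\ \nabla v_j=0\quad\text{on }\partial H .
\end{gather*}
The $j$th determinant is affine in the second normal derivative of $v_j$. On $\partial H$ its coefficient is $\kappa_j=D^2\Theta_j(\tau,\tau)\ge0$, where $\tau$ is the unit tangent. The matrices $D^2\Theta_j$ have rank one and distinct kernels, so at most one $\kappa_j$ vanishes at each point. The system $\kappa_1c_1=\dots=\kappa_kc_k$, $\sum_jc_j=0$ thus has only the zero solution.

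After eliminating $v_k$, we can therefore solve the equations for the second normal derivatives. The Cauchy--Kovalevskaya theorem gives local analytic solutions. By uniqueness they patch together near the analytic curve $\partial H$. Write $v_j=a_jq^2$, so that $\sum_ja_j=\epsilon P$, and let $J$ be the common determinant.

On $\partial H$ we have $J=2|\nabla q|^2\kappa_ja_j$ for every $j$. If all $\kappa_j>0$, then all $a_j>0$ and $J>0$. If $\kappa_i=0$, then $a_i>0$ and the other $a_j$ vanish. In either case every $D^2(\Theta_j+v_j)$ has positive trace, and some $a_i$ is positive. By \eqref{eq:hess}, $D^2(\Theta_i+v_i)\succ0$ at nearby points outside $\overline H$. Hence $J>0$ in an outer collar, and all $k$ Hessians are positive definite there.

\emph{Step 4: gluing.} Given small $\delta,\eta>0$, there is a function $\chi$ as in \eqref{eq:hess} that vanishes near zero, equals $q^2$ for $q\ge\eta$, and has $\chi''\le2+2\delta$. By scaling it suffices to construct it for $\eta=1$. Let $\chi''$ increase from $0$ to $2$ on a short initial interval. Then make a small correction on $(1/2,1)$ to obtain $\chi(1)=1$ and $\chi'(1)=2$. Redefine
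\[
\Phi_j=\Theta_j\ \text{ on }\overline H,\qquad\Phi_j=\Theta_j+a_jq^2+(\epsilon b_j-a_j)\chi(q)\ \text{ on }\{0<q\le\eta\}.
\]
These functions are $C^1$, they are smooth outside $\overline H$, and they still sum to $|x|^2/2$ there.

We check the Hessians on $\{0<q\le\eta\}$. Where $a_j\le\epsilon b_j/2$, the last term has nonnegative Hessian by \eqref{eq:hess}, so Step 3 gives $D^2\Phi_j\succ0$. Elsewhere, \eqref{eq:hess} and $N_\chi\preceq(1+\delta)D^2(q^2)$ give
\[
D^2\Phi_j\succeq\big(\epsilon b_j/2-\delta\|a_j\|_\infty-C\sqrt\eta\big)D^2(q^2)\succ0
\]
for small $\delta$ and $\eta$. Thus $\varphi_j=\Phi_j/\omega_j$ is convex and satisfies (a), (b) and (e) on a large square $Q$.

\emph{Step 5: the measures.} Choose a probability density $\nu$ that vanishes on $H$, is smooth and positive on $Q\setminus\overline H$, and equals $c_*J$ in an outer collar on which $\chi(q)=0$. This gives (c).

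A point at which a convex function has positive definite Hessian shares its gradient with no other point. Also $\nabla\varphi_j$ maps $\R^2$ onto itself and is the identity outside $Q$. It therefore maps $Q\setminus\overline H$ diffeomorphically onto $Q\setminus\Sigma_j$, where $\Sigma_j=\nabla\varphi_j(\overline H)$. This set is null because $\det D^2\Theta_j=0$.

On $Q\setminus\Sigma_j$, the density of $\mu_j$ is $(\nu/\det D^2\varphi_j)\circ(\nabla\varphi_j)^{-1}$, which is smooth and positive. On the image of the collar it equals the constant $c_*\omega_j^2$. That image, together with $\Sigma_j$, is a neighborhood of $\Sigma_j$, because its complement in $Q$ is the image of a compact set. Hence $\mu_j$ has a positive density in $C^\infty(Q)$, which proves (d). The final assertion follows from $w\ge0$ and the criterion after \eqref{eq:id}.
\end{proof}

\end{document}
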